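\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\B}{\mathbf B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\card}{card}

\begin{document}
\title{Short proofs of three theorems on balls and spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of three principal results of the paper
\emph{Ball-polyhedra} by Bezdek, L\'angi, Nasz\'odi and Papez: the
Kirchberger-type theorem for spheres of radius at most one, the
Carath\'eodory--Steinitz theorem for the spindle convex hull, and the
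failure of Maehara's conjecture in every dimension $n\geq4$. The first
proof extends to compact sets, which answers a question of that paper.
\end{abstract}
\maketitle

\section{Introduction}

Bezdek, L\'angi, Nasz\'odi and Papez \cite{BLNP} investigated what
becomes of the classical theorems of convexity when half-spaces are
replaced by unit balls. They do not single out one main theorem. We take
as their main results the three that concern the theorems of
Kirchberger, Carath\'eodory and Helly, namely Theorems 4.4, 5.7 and 7.6
of \cite{BLNP}, and we prove each in full. We use no result of
\cite{BLNP}, only the three textbook facts listed in
Section~\ref{sec:notation}. The other topics of \cite{BLNP}, such as
face structure, illumination and Dowker-type inequalities, are not
treated here.

Section~\ref{sec:K} deals with separation by a sphere of radius at most
one. The only earlier proof we know is the one in \cite{BLNP}. It
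combines Houle's theorem \cite{Ho} on spheres of arbitrary radius, a
long lemma on the smallest separating sphere, proved by inversion and
Helly's theorem, and an interpolation between two spheres. We replace
all three steps by one application of Helly's theorem. We also extend
the result to compact sets, which solves Problem 4.5 of \cite{BLNP}.

Section~\ref{sec:C} deals with the spindle convex hull. The proof in
\cite{BLNP} uses supporting unit balls, a description of the boundary of
the hull, and a limit argument for sets of circumradius one. A further
argument with variable radius then gives a refinement, Theorem 13.6 of
\cite{BLNP}. The closest later treatments are a sketch by Bezdek and
Nasz\'odi \cite[Section 6]{BN}, which relies on the support lemma of
\cite{BLNP}, and the proof by Artstein-Avidan and Florentin
\cite[Section 4.3]{AF}, which uses the duality of ball-bodies. For
topological proofs in a more general setting, see \cite{HK}. We work
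directly from the definition, and obtain both the theorem and its
refinement from one extremal ball.

In Section~\ref{sec:M}, we disprove the conjecture of Maehara \cite{Ma}
for $n\geq4$. In \cite{BLNP}, the problem is transformed by inversion
into a relation between the circumsphere and an escribed sphere of a
simplex, which is then solved by the intermediate value theorem. We
instead write down the spheres together with their common points, and
check four distances. Maehara and Tokushige \cite{MT1,MT2} also studied
such families, and showed that none exists for $n=3$. We could not
compare our formulas with their text, so we claim no priority for the
configuration.

\section{Notation and Standard Facts}\label{sec:notation}

Throughout, $n\geq2$ and $o$ is the origin of $\R^n$. We write
$\B^n[c,r]$, $\B^n(c,r)$ and $\Sp^{n-1}(c,r)$ for the closed ball, the
open ball and the sphere with center $c$ and radius $r>0$. The following
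facts are classical; see, e.g., \cite{DGK}.

\begin{itemize}
\item[(H)] \emph{Helly's theorem.} Consider a finite family of convex
sets, or any family of compact convex sets, in $\R^d$. If every $d+1$ or
fewer members have a common point, then all members do.
\item[(C)] \emph{Carath\'eodory's theorem, applied in a supporting
hyperplane.} If $Y\subset\R^n$ is compact, then each point of
$\bd\conv Y$ is in the convex hull of at most $n$ points of $Y$.
\item[(B)] The center of the smallest ball containing a finite set $Q$
is in the convex hull of those points of $Q$ that lie on the boundary of
the ball.
\end{itemize}

\begin{defn}
A \emph{short arc} is a segment, or a circular arc of radius at least
one that is shorter than a semicircle. The \emph{spindle} $[a,b]_s$ is
the union of the short arcs from $a$ to $b$ if $\|a-b\|<2$, the ball
with diameter $[a,b]$ if $\|a-b\|=2$, and $\R^n$ if $\|a-b\|>2$. A set
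is \emph{spindle convex} if it contains the spindle of any two of its
points. The smallest spindle convex set containing $X$ is denoted by
$\conv_s X$.
\end{defn}

In all three cases, $[a,b]_s$ contains every short arc from $a$ to $b$.
In particular, $\conv X\subseteq\conv_s X$. If $a\neq b$, then the open
segment $(a,b)$ lies in $\inter[a,b]_s$.

\section{The Kirchberger-type Theorem}\label{sec:K}

By Kirchberger's theorem, strict separability of two finite sets in
$\R^n$ by a hyperplane can be tested on $n+2$ points at a time.
Rademacher and Schoenberg \cite{RS} proved this by applying Helly's
theorem to the coefficients of the hyperplane. We do the same with the
coefficients of a sphere. Linearizing spheres is standard in this
subject; cf.\ \cite{La,Ho}. The point to notice is that an upper bound
on the radius is a \emph{convex} condition on the coefficients, as is
familiar from the smallest enclosing ball problem. Hence, the bound can
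be imposed at no cost.

\begin{defn}
Given $A,B\subset\R^n$, we call a set $T\subseteq A\cup B$
\emph{separable} if, for some $c\in\R^n$ and $0<r\leq1$, we have
$T\cap A\subset\B^n(c,r)$ and $T\cap B\subset\R^n\setminus\B^n[c,r]$.
\end{defn}

The finite case of the next theorem is Theorem 4.4 of \cite{BLNP}.

\begin{thm}\label{thm:K}
Let $A,B\subset\R^n$ be finite or, more generally, compact. Then
$A\cup B$ is separable if, and only if, each of its subsets with at most
$n+2$ points is separable.
\end{thm}

\begin{proof}[Proof for finite sets]
Only the ``if'' part needs proof. We may assume that $A\neq\emptyset$,
as otherwise a distant unit ball will do. Since singletons are
separable, $A\cap B=\emptyset$.

Represent the sphere $\Sp^{n-1}(c,r)$ by the point
$p=(c,t)\in\R^{n+1}$, where $t=r^2-\|c\|^2$. The condition $r\leq1$ says
that $p$ belongs to the convex set
\[
D:=\{(c,t):\|c\|^2+t\leq1\}.
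\]
For $x\in A\cup B$, define an affine function on $\R^{n+1}$ by
\[
g_x(c,t):=\pm\big(t+2\ip{x}{c}-\|x\|^2\big),
\]
with the plus sign if $x\in A$ and the minus sign if $x\in B$. The
expression in parentheses equals $r^2-\|x-c\|^2$. So $x$ is strictly on
the required side of the sphere exactly when $g_x(p)>0$.

By hypothesis, any $n+2$ or fewer of the convex sets
\[
K_x:=\{p\in D:g_x(p)>0\},\qquad x\in A\cup B,
\]
have a common point. By (H), all of them contain some point $(c,t)$.
Taking any $a\in A$, we obtain $0\leq\|a-c\|^2<\|c\|^2+t\leq1$. Thus,
$(c,t)$ does represent a sphere, and this sphere is as required.
\end{proof}

\begin{proof}[Extension to compact sets]
Finiteness was needed only to apply (H). For a positive integer $k$, let
$U_k$ consist of those $(x_1,\dots,x_{n+2})\in(A\cup B)^{n+2}$ for which
some $p\in D$ satisfies $\|p\|\leq k$ and $g_{x_i}(p)>1/k$ for all $i$.
Since $A$ and $B$ are disjoint compact sets, $g_x(p)$ is continuous in
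$x$. Hence, the sets $U_k$ form an increasing open cover of the compact
space $(A\cup B)^{n+2}$, and one of them is the whole space. For this
$k$, any $n+2$ or fewer of the compact convex sets
\[
\{p\in D:\|p\|\leq k,\ g_x(p)\geq1/k\}\subseteq K_x,\qquad x\in A\cup B,
\]
have a common point. By (H), they all do, and we finish as before.
\end{proof}

\section{The Carath\'eodory--Steinitz Theorem\\ for the Spindle Convex
Hull}\label{sec:C}

The theorems of Carath\'eodory and Steinitz bound the number of points
of a set needed to capture a given point in their convex hull, or in its
interior. To prove the spindle convex versions, we first record two
simple properties of short arcs. The second is a form of the spherical
convexity argument that appears in \cite{BLNP,BN,AF}.

\begin{lem}\label{lem:ball}
Every ball $\B^n[c,\rho]$ with $\rho\leq1$ is spindle convex.
\end{lem}

\begin{proof}
Let $a,b\in\B^n[c,\rho]$. If $\|a-b\|=2$, then $[a,b]_s$ is the ball
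itself. Otherwise, let $z$ be on a short arc from $a$ to $b$. We may
assume that the arc is circular, with center $o$ and radius $r\geq1$.
Then $z=\alpha a+\beta b$ with $\alpha,\beta\geq0$, and
$\alpha+\beta\geq1$ by the triangle inequality. A point $x$ of norm $r$
is in the ball exactly when $2\ip{x}{c}\geq r^2-\rho^2+\|c\|^2$. The
right-hand side is non-negative, so this inequality passes from $a$ and
$b$ to $z$.
\end{proof}

\begin{lem}\label{lem:cone}
Let $r\geq1$, and let the point $y$ and the finite set $Q$ lie on
$\Sp^{n-1}(o,r)$. If $o\in\conv(Q\cup\{-y\})$, then $y\in\conv_s Q$.
\end{lem}

\begin{proof}
Put $F:=\Sp^{n-1}(o,r)\cap\conv_s Q$. If $F$ has two antipodal points,
then their spindle contains $y$. If not, then $F$ contains the shorter
great-circular arc between any two of its points, so
$N:=\{tx:t>0,\ x\in F\}$ is closed under addition. By hypothesis,
$\lambda y=\sum_{x\in Q}\lambda_x x$ with non-negative coefficients, not
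all zero. As $y\neq o$, some $\lambda_x$ is positive. Hence,
$\lambda y\in N$, which gives $\lambda>0$ and $y\in F$.
\end{proof}

The main step is to shrink a ball that contains $X$ and misses $y$ as
far as possible. The usual first-order condition for a minimum, as in
John \cite{Jo}, is then precisely the hypothesis of
Lemma~\ref{lem:cone}.

\begin{lem}\label{lem:main}
Let $X$ be a compact subset of a unit ball $\B^n[q,1]$, and let
$y\in(\cl\conv_s X)\setminus\conv X$. Then $y\in\conv_s Q$ for some
$Q\subseteq X$ with $\card Q\leq n$.
\end{lem}

\begin{proof}
Call a closed ball \emph{admissible} if it contains $X$ but not $y$.
Such balls exist, since a hyperplane strictly separates $y$ from $X$. By
Lemma~\ref{lem:ball}, their radii exceed one. Let $r\geq1$ be the
infimum of these radii. Take a minimizing sequence with convergent
centers, and let the limit of the centers be the origin. Then
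$X\subseteq\B^n[o,r]$ and $\|y\|\geq r$.

In fact, $\|y\|=r$. Otherwise, $\B^n[o,r]$ is admissible, so $r>1$. Then,
for small $\varepsilon>0$, the ball
$\B^n[\varepsilon q,(1-\varepsilon)r+\varepsilon]$ is admissible and has
radius less than $r$, a contradiction.

Set $Y:=(X\cap\Sp^{n-1}(o,r))\cup\{-y\}$. We claim that $o\in\conv Y$.
If not, choose $v$ with $\ip{v}{x}>1$ for all $x\in Y$. Then
$\|y-\varepsilon v\|>r$ for all $\varepsilon>0$. On the other hand,
$X\subset\B^n(\varepsilon v,r)$ for small $\varepsilon>0$. Indeed, the
points $x\in X$ with $\ip{v}{x}\leq1$ form a compact subset of
$\B^n(o,r)$, and the others satisfy
\[
\|x-\varepsilon v\|^2\leq r^2-2\varepsilon+\varepsilon^2\|v\|^2<r^2.
\]
As $X$ is compact, there is an admissible ball with center
$\varepsilon v$ and radius less than $r$. This contradiction proves the
claim.

Let $w$ be the last point of $\conv Y$ on the ray from $-y$ through $o$.
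By (C), $w\in\conv Y'$ for some $Y'\subseteq Y$ with $\card Y'\leq n$.
Since $o\in[-y,w]$, Lemma~\ref{lem:cone} applies to
$Q:=Y'\setminus\{-y\}\subseteq X$.
\end{proof}

Parts (i) and (ii) below are Theorem 5.7 of \cite{BLNP}, and part (iii)
is Theorem 13.6 of that paper.

\begin{thm}\label{thm:C}
Let $X\subseteq\R^n$.
\begin{itemize}
\item[(i)] If $X$ is closed and $y\in\bd\conv_s X$, then
$y\in\conv_s Q$ for some $Q\subseteq X$ with $\card Q\leq n$.
\item[(ii)] If $X$ is closed and $y\in\inter\conv_s X$, then
$y\in\inter\conv_s Q$ for some $Q\subseteq X$ with $\card Q\leq n+1$.
\item[(iii)] If $X$ lies in a closed unit ball and
$y\in(\conv_s X)\setminus\conv X$, then $y\in\conv_s Q$ for some
$Q\subseteq X$ with $\card Q\leq n$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that no closed unit ball contains $X$. By (H), applied to
the balls $\B^n[x,1]$ with $x\in X$, the same is true of some
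$Q\subseteq X$ with $\card Q\leq n+1$. Let $\B^n[o,r]$ be the smallest
ball containing $Q$, so that $r>1$. By (B) and Lemma~\ref{lem:cone},
$\conv_s Q$ contains all of $\Sp^{n-1}(o,r)$. It therefore contains two
points at distance greater than two, and so it is $\R^n$. Thus, (ii)
holds and the other parts are vacuous. From now on, let $X$ lie in a
closed unit ball.

(i) If $y\notin\conv X$, use Lemma~\ref{lem:main}. Otherwise,
$y\in\bd\conv X$, and we use (C).

(ii) Since $\conv_s X$ has an interior point, there is an $x\in X$ other
than $y$. By Lemma~\ref{lem:ball}, $\conv_s X$ is bounded, so
$y\in(x,z)$ for some $z\in\bd\conv_s X$. By (i), $z\in\conv_s Q'$ for
some $Q'\subseteq X$ with $\card Q'\leq n$. Hence,
$y\in\inter[x,z]_s\subseteq\inter\conv_s(Q'\cup\{x\})$.

(iii) The union of the spindle convex hulls of the finite subsets of $X$
is spindle convex, so one of these hulls contains $y$. Apply
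Lemma~\ref{lem:main} to the corresponding finite set.
\end{proof}

\section{An Explicit Counterexample to Maehara's Conjecture}\label{sec:M}

Maehara \cite{Ma} proved that at least $n+3$ distinct spheres in $\R^n$
have a common point whenever every $n+1$ of them do. He conjectured that,
for unit spheres and $n\geq3$, the number $n+3$ may be lowered to $n+2$.
The next statement is Theorem 7.6 of \cite{BLNP}. From its original
proof we keep the idea of using a regular simplex and an axis orthogonal
to it.

\begin{thm}\label{thm:M}
Let $n\geq4$. Then there are $n+2$ distinct unit spheres in $\R^n$ with
empty intersection such that every $n+1$ of them have a common point.
\end{thm}

\begin{proof}
Put $m:=n-1\geq3$. Since $0<2/(m^2-1)\leq1/4$, there are $a,b\in(0,1)$
with
\[
a+b=1\quad\text{and}\quad ab=\frac{2}{m^2-1}.
\]
Let $\alpha:=\sqrt{1-a^2}$ and $\beta:=\sqrt{1-b^2}$. Then
$\alpha\beta=mab$, because
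\[
\alpha^2\beta^2=ab(1+a)(1+b)=ab(2+ab)=m^2a^2b^2.
\]

Fix a unit vector $e$. Let $u_1,\dots,u_n$ be the vertices of a regular
simplex inscribed in the unit sphere of $e^\perp$, so that
$\ip{u_i}{u_j}=-1/m$ for $i\neq j$. Define
\begin{align*}
(c_1,\dots,c_{n+2})&:=(\alpha u_1,\dots,\alpha u_n,\ be,\ -be),\\
(p_1,\dots,p_{n+2})&:=(-\beta u_1,\dots,-\beta u_n,\ ae,\ -ae).
\end{align*}
For $i\neq j$, the number $\|p_i-c_j\|^2$ is one of
\[
\alpha^2+a^2,\qquad \beta^2+b^2,\qquad (a+b)^2,\qquad
\alpha^2+\beta^2-\frac{2\alpha\beta}{m}=2-(a+b)^2,
\]
and each of these equals one. So the distinct unit spheres
$\Sp^{n-1}(c_j,1)$ with $j\neq i$ all pass through $p_i$.

A point on all $n+2$ spheres is equidistant from $be$ and $-be$, so it
lies in $e^\perp$. It is also equidistant from the points $\alpha u_i$,
so it is $o$. This is impossible, since $\|be\|=b<1$.
\end{proof}

\begin{ex}
For $n=4$ we have $a=b=\frac12$. The six centers may be taken to be
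$(0,0,0,\pm\frac12)$ and the four points
$(\pm\frac12,\pm\frac12,\pm\frac12,0)$ with an even number of minus
signs.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AF} S. Artstein-Avidan and D. I. Florentin,
\emph{An in-depth study of ball-bodies}, arXiv:2505.09200.

\bibitem{BLNP} K. Bezdek, Z. L\'angi, M. Nasz\'odi and P. Papez,
\emph{Ball-polyhedra}, Discrete Comput. Geom. \textbf{38} (2007),
201--230; arXiv:1110.4329.

\bibitem{BN} K. Bezdek and M. Nasz\'odi,
\emph{Spindle starshaped sets}, arXiv:1401.8229.

\bibitem{DGK} L. Danzer, B. Gr\"unbaum and V. Klee,
\emph{Helly's theorem and its relatives}, Proc. Sympos. Pure Math.
\textbf{7}, Amer. Math. Soc., 1963, 101--180.

\bibitem{HK} A. F. Holmsen and R. Karasev,
\emph{Colorful theorems for strong convexity}, arXiv:1509.08783.

\bibitem{Ho} M. E. Houle,
\emph{Theorems on the existence of separating surfaces},
Discrete Comput. Geom. \textbf{6} (1991), 49--56.

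\bibitem{Jo} F. John,
\emph{Extremum problems with inequalities as subsidiary conditions},
Studies and Essays Presented to R. Courant, Interscience, 1948, 187--204.

\bibitem{La} S. R. Lay,
\emph{On separation by spherical surfaces},
Amer. Math. Monthly \textbf{78} (1971), 1112--1113.

\bibitem{Ma} H. Maehara,
\emph{Helly-type theorems for spheres},
Discrete Comput. Geom. \textbf{4} (1989), 279--285.

\bibitem{MT1} H. Maehara and N. Tokushige,
\emph{On a special arrangement of spheres},
Ryukyu Math. J. \textbf{19} (2006), 15--24.

\bibitem{MT2} H. Maehara and N. Tokushige,
\emph{From line-systems to sphere-systems: Schl\"afli's double six,
Lie's line-sphere transformation, and Grace's theorem},
European J. Combin. \textbf{30} (2009), 1337--1351.

\bibitem{RS} H. Rademacher and I. J. Schoenberg,
\emph{Helly's theorems on convex domains and Tchebycheff's approximation
problem}, Canad. J. Math. \textbf{2} (1950), 245--256.

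\end{thebibliography}
\end{document}
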